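\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypo}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Multistep methods beyond the second Dahlquist barrier]
{Linearly implicit multistep methods for nonlinear Schr\"odinger equations beyond the second Dahlquist barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
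This paper shows that nonlinear Schr\"odinger equations can be integrated in time at any order, without CFL condition, by solving at each step a single linear system of the size of that of the Crank--Nicolson scheme. For multistep methods with real coefficients, the second Dahlquist barrier limits the order to $2$. We use complex coefficients and the fact that the spectrum of $i\Delta$ lies on one half of the imaginary axis. For every $k\geq 2$, we give an explicit formula for a non-dissipative $k$-step method of order $k+1$ which is stable on this half-axis. More generally, a closed cone of the left half-plane admits stable multistep methods of every order if and only if it does not contain both imaginary half-axes. We prove that the associated linearly implicit methods converge with full order for Schr\"odinger, Ginzburg--Landau and heat equations, including on arbitrary domains of dimension at most $3$. Finally, we identify the barrier that replaces Dahlquist's on a half-axis: the smallest dispersion error that a stable multistep method can have on frequencies up to $a/h$, where $h$ is the time step, is $\exp(-\Theta(a^{-1/2}))$.
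\end{abstract}

\maketitle

\section{Introduction}

We study the time discretization of semilinear problems
\begin{equation}\label{eq:pde}
\partial_t u=Lu+N(u)u,\qquad u(0)=u^0,
\end{equation}
where $L$ is an unbounded linear operator. Our main example is the nonlinear Schr\"odinger equation (NLS), with $L=i\Delta$ and for instance $N(u)=\pm i|u|^2$. The nonlinear heat equation (NLH), with $L=\Delta$, and the Ginzburg--Landau equations in between are also covered. On a general domain, the exponential of $L$ is expensive and explicit methods are subject to a CFL condition. It is then natural to look for methods that only solve linear systems, and to ask how many of these systems a given order requires.

At order $2$, one system per step is enough for NLS. This is achieved by the relaxation scheme of Besse \cite{Besse,BDDLV} and by linear two-step schemes \cite{Zouraris}. Dujardin and Lacroix-Violet \cite{DL22,DL24} reached every order with linearly implicit methods built on collocation, and proved their convergence for NLS and NLH without CFL condition. Their method of order $s$ solves a system which couples $s$ copies of the unknown. The other high order methods of this kind that we know for NLS also have several implicit stages, coupled or successive; see for example \cite{SMB,RK}. In contrast, for parabolic problems, linearly implicit multistep methods reach high order with one uncoupled system per step \cite{AC}.

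This difference has a classical explanation. An $A$-stable linear multistep method has order at most $2$, by the second barrier of Dahlquist \cite{Dahlquist63}. More generally, the order of an $A$-stable method is at most twice the number of its implicit stages \cite{WHN}. Parabolic problems only need stability in a sector that avoids the imaginary axis, and there every order can be reached, as follows from the work of Widlund \cite{Widlund}, Cryer \cite{Cryer}, and Grigorieff and Schroll \cite{GS}. For Schr\"odinger equations this way out seems closed, because Jeltsch \cite{Jeltsch} proved that a consistent multistep method which is stable on the imaginary axis is $A$-stable.

However, the spectrum of $i\Delta$ is contained in the half-axis $-i[0,+\infty)$. For a method with real coefficients, the stability region is symmetric with respect to the real axis, so that this brings nothing. The unknown of NLS is complex, and we may as well use complex coefficients. We prove that the barrier then disappears. The simplest instance, for $u'=f(u)$ and $f_n=f(u_n)$, is the two-step formula
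\begin{equation}\label{eq:order3}
u_{n+1}-u_{n-1}+2i\,(u_{n+1}-2u_n+u_{n-1})
=\frac h3\,(f_{n+1}+4f_n+f_{n-1})+ih\,(f_{n+1}-f_{n-1}).
\end{equation}
It has order $3$, and for $u'=i\Delta u$ its amplification factors have modulus $1$ for all step sizes and all frequencies.

We obtain three results. Theorem \ref{th:stab} provides $k$-step methods of order $k+1$ with this property for all $k\geq2$, and decides for which closed cones of the left half-plane stable methods of order greater than $2$ exist. Theorem \ref{th:conv} shows that the corresponding linearly implicit methods for \eqref{eq:pde} converge with full order and without CFL condition. As in \cite{DL24}, derivatives of high order of the exact solution are only needed in time. The linear operator to invert may be taken to be the same at all steps. Theorem \ref{th:barrier} gives the best accuracy of multistep methods that are stable on a half-axis, whatever their number of steps. The dispersion error of order $a^3$ of the Crank--Nicolson scheme can be reduced to $\exp(-c/\sqrt a)$, and cannot be reduced below $\exp(-C/\sqrt a)$.

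Several ingredients have precedents. Complex coefficients remove the order barrier of splitting methods for parabolic equations \cite{CCDV,HO}, and complex time steps have been used to enlarge the stability region of explicit methods for Schr\"odinger equations \cite{GJM}. Parasitic roots close to $1$ are used in \cite{Cryer}, and the integral representation of Lemma \ref{lem:nu} is the classical tool behind the first Dahlquist barrier \cite{Dahlquist56}. Lower bounds on the error of stable methods go back to \cite{Dahlquist63,JN}. Root-exponential rates produced by clustered poles are familiar in rational approximation since Newman \cite{Newman}. We know of no earlier multistep method of order greater than $2$ that is unconditionally stable for Schr\"odinger equations.

The plan is the following. Section \ref{sec:methods} defines the methods and the functional setting. In Section \ref{sec:stab}, we construct the underlying multistep formulas and prove their stability. Section \ref{sec:conv} contains the convergence analysis for \eqref{eq:pde}, and Section \ref{sec:barrier} the sharp accuracy barrier. A discrete mass for NLS is exhibited in Section \ref{sec:mass}, and Section \ref{sec:conclusion} lists some open questions. The appendix contains the proof of a technical lemma and the coefficients of the methods of orders $3$ and $4$.

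\section{Linearly implicit multistep methods for semilinear evolution PDEs}\label{sec:methods}

\subsection{Description of the methods}

\subsubsection{The underlying multistep method}
A $k$-step method is a pair of polynomials with complex coefficients,
\[
\rho(\zeta)=\sum_{l=0}^k\alpha_l\zeta^l,\qquad \sigma(\zeta)=\sum_{l=0}^k\beta_l\zeta^l,\qquad \sigma(1)\neq0 .
\]
It has order $p$ if $\rho(e^w)-w\sigma(e^w)=O(w^{p+1})$ as $w\to0$. For $\varphi\in[0,\pi]$, we set
\[
S_\varphi=\{-ire^{-i\tau}\ |\ r\geq0,\ 0\leq\tau\leq\varphi\}.
\]
Thus $S_0=-i[0,+\infty)$ contains the spectrum of $i\Delta$, the quadrant $S_{\pi/2}$ also contains that of $\Delta$, and $S_\pi$ is the closed left half-plane.

\begin{definition}
Let $S\subset\C$ be a closed cone. The method is \emph{weakly $S$-stable} if, for all $z\in S$, the polynomial $\rho-z\sigma$ has no root of modulus greater than $1$. It is \emph{$S$-stable} if $\sigma$ and all the polynomials $\rho-z\sigma$, $z\in S$, have degree $k$ and have $k$ simple roots in the closed unit disc.
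\end{definition}

Our constructions satisfy the strong notion, and our impossibility results only assume the weak one.

\subsubsection{Linearly implicit methods}
Consider a $k$-step method of order $p\geq\max(k,2)$ and a time step $h>0$, and set $t_n=nh$. For a sequence $(x_n)$ and $n\geq p$, we denote by
\[
(\mathcal Ex)_n=\sum_{l=1}^p(-1)^{l-1}\binom pl x_{n-l}
\]
the extrapolation of order $p$. Given starting values $u_0,\dots,u_{p-1}$, we compute $u_n$ for $n\geq p$ from
\begin{equation}\label{eq:scheme}
\sum_{l=0}^k\alpha_lu_{n-k+l}=h\sum_{l=0}^k\beta_l\,(Lu_{n-k+l}+F_{n-k+l}).
\end{equation}
Here $F_n=N(u_n)u_n$ for $n<p$. For $n\geq p$, we use one of the two formulas
\begin{align}
F_n&=\gamma_nu_n,\qquad \gamma_n=\big(\mathcal E\,N(u_\cdot)\big)_n,\label{eq:frozen}\\
F_n&=\big(\mathcal E\,N(u_\cdot)u_\cdot\big)_n.\label{eq:imex}
\end{align}
The first one updates the coefficient $\gamma_n$ explicitly, in the spirit of \cite{Besse,DL22}. A step then consists in inverting $\alpha_k-h\beta_k(L+\gamma_n)$ once. With the second one, the operator to invert is $\alpha_k-h\beta_kL$ at every step. In both cases, the linear system has the single unknown $u_n$, whatever the order.

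\subsection{Functional framework}\label{sec:framework}
Let $X$ be a complex Hilbert space with norm $\|\cdot\|$, and $L$ a normal operator on $X$. Let $Y$ be a Banach space, continuously embedded in $X$, which contains the domain $D(L)$ and satisfies
\begin{equation}\label{eq:embed}
\forall v\in D(L),\qquad \|v\|_Y\leq C_Y(\|v\|+\|Lv\|).
\end{equation}
Errors are measured in the norm $\|v\|_h=\|v\|+h\|Lv\|$.

\begin{hypo}\label{hyp:N}
For $v\in Y$, $N(v)$ is a bounded linear operator on $X$. For all $R>0$, there exists $C_R$ such that, if $\|v\|_Y\leq R$ and $\|v'\|_Y\leq R$, then
\[
\|N(v)w\|\leq C_R\|w\|\quad(w\in X),\qquad
\|(N(v)-N(v'))w\|\leq C_R\|v-v'\|\,\|w\|_Y\quad(w\in Y).
\]
\end{hypo}

We have two situations in mind. In both, $L=ie^{-i\tau}\Delta$ with $0\leq\tau<\pi$, so that the spectrum of $L$ lies in $S_\tau$.

\begin{example}\label{ex:sobolev}
On $\R^d$ or $\T^d$, take $X=Y=H^s$ with $s>d/2$, and let $N(v)$ act by multiplication. Hypothesis \ref{hyp:N} holds if $N:H^s\to H^s$ is Lipschitz continuous on bounded sets. This is the setting of \cite{DL24}.
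\end{example}

\begin{example}\label{ex:domain}
Let $\Omega$ be any open subset of $\R^d$, $d\leq3$, and $\Delta$ its Dirichlet Laplacian. Take $X=L^2(\Omega)$ and $Y=L^2(\Omega)\cap L^\infty(\Omega)$. The Dirichlet heat kernel is dominated by that of $\R^d$, so that $\|e^{t\Delta}\|_{L^2\to L^\infty}\leq Ct^{-d/4}$. Hence $(1-\Delta)^{-1}=\int_0^\infty e^{-t}e^{t\Delta}\dd t$ maps $L^2$ to $L^\infty$, which gives \eqref{eq:embed}. Hypothesis \ref{hyp:N} holds when $N(v)$ is the multiplication by a locally Lipschitz function of $v(x)$. This includes the nonconvex polygon used in the experiments of \cite{DL24}.
\end{example}

\section{Stable multistep methods of arbitrary order}\label{sec:stab}

\begin{theorem}\label{th:stab}
Let $k\geq2$.
\begin{enumerate}
\item There exists an $S_0$-stable $k$-step method of order $k+1$ such that, for all $z\in S_0$, all the roots of $\rho-z\sigma$ have modulus $1$.
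\item For all $\varphi\in(0,\pi)$, there exists an $S_\varphi$-stable $k$-step method of order $k$.
\item A weakly $i\R$-stable method has order at most $2$.
\end{enumerate}
Consequently, let $S$ be a closed cone of the closed left half-plane. If $S$ contains $i\R$, the order of $S$-stable methods is at most $2$. Otherwise, there are $S$-stable methods of every order.
\end{theorem}

The last sentence follows from (2). Indeed, a closed cone of the left half-plane that does not contain $i\R$ is included in some $S_\varphi$ with $\varphi<\pi$, or in its complex conjugate. In the second case, we conjugate the coefficients of the method. Point (3) is the result of Dahlquist and Jeltsch. We recall its proof to make clear that it does not use real coefficients.

\subsection{A change of variable}
We set
\[
y(\zeta)=\frac{\zeta+1}{2i(\zeta-1)},\qquad
\theta(y)=\int_{-1/2}^{1/2}\frac{\dd t}{y-it}\quad\big(y\notin i[-\tfrac12,\tfrac12]\big).
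\]
The first map sends the closed unit disc onto $\{\Im y\geq0\}\cup\{\infty\}$. For real $y\neq0$, we have $\theta(y)=2\arctan(1/(2y))$. Moreover, $y(e^{-i\theta})=\frac12\cot(\theta/2)$, so that $\zeta=e^{-i\theta(y)}$ inverts $y(\zeta)$ near $\zeta=1$.

Let $q=k-1$, let $y_1,\dots,y_q$ be distinct points with $\Im y_j\geq0$, and let $\omega(y)=\prod_{j=1}^q(y-y_j)$. To a rational function $g=P/\omega$, where $P$ is a monic polynomial of degree $k$, we associate the polynomials
\begin{equation}\label{eq:rhosigma}
\rho(\zeta)=(\zeta-1)^k\,\omega(y(\zeta)),\qquad \sigma(\zeta)=i(\zeta-1)^kP(y(\zeta)).
\end{equation}
Note that $\sigma(1)=i^{1-k}\neq0$. For $q=0$ and $g(y)=y$, this is the trapezoidal rule. We also set $\Sigma_\varphi=\{re^{i\tau}\ |\ r\geq0,\ 0\leq\tau\leq\varphi\}$.

\begin{lemma}\label{lem:dict}
If $g(y)-1/\theta(y)=O(y^{1-p})$ as $y\to\infty$, with $p\geq1$, then the method \eqref{eq:rhosigma} has order $p$. If $P-\mu\omega$ has $k$ simple roots in $\{\Im y\geq0\}$ for all $\mu\in\Sigma_\varphi$, then the method is $S_\varphi$-stable. Real roots $y$ correspond to roots $\zeta$ of modulus $1$.
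\end{lemma}

\begin{proof}
At $\zeta=e^{-i\theta}$, we have $\rho/\sigma=1/(ig)$ and $y\sim1/\theta$. The first assumption gives $\rho/\sigma=-i\theta+O(\theta^{p+1})$, which is the order condition.

For $z\in S_\varphi\setminus\{0\}$, the number $\mu=1/(iz)$ belongs to $\Sigma_\varphi$ and
\[
\rho(\zeta)-z\sigma(\zeta)=-iz\,(\zeta-1)^k(P-\mu\omega)(y(\zeta)).
\]
The polynomial $\sigma$ corresponds to $\mu=0$. Each root $\eta$ of $P-\mu\omega$ contributes the factor
\[
(\zeta-1)(y(\zeta)-\eta)=-(\eta+\tfrac i2)\,\zeta+(\eta-\tfrac i2).
\]
If $\Im\eta\geq0$, this factor has degree $1$. Its root $(\eta-\frac i2)/(\eta+\frac i2)$ is different from $1$, lies in the closed unit disc, and lies on the circle when $\eta$ is real. Distinct values of $\eta$ give distinct roots. Finally, $\rho$ is the product of $\zeta-1$ and of the factors associated with $y_1,\dots,y_q$.
\end{proof}

We thus have to approximate $1/\theta(y)$ at infinity. We use the next formula, which is proved in Section \ref{sec:appnu}.

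\begin{lemma}\label{lem:nu}
There exists a positive, even and bounded function $\nu$ on $(-\frac12,\frac12)$, with integral $\frac1{12}$, such that
\[
\frac1{\theta(y)}=y+\int_{-1/2}^{1/2}\frac{\nu(t)}{y-it}\dd t\qquad\big(y\notin i[-\tfrac12,\tfrac12]\big).
\]
\end{lemma}

Let $\ell_1,\dots,\ell_q$ be the Lagrange polynomials of the nodes $y_1,\dots,y_q$. We define
\begin{equation}\label{eq:g0}
c_j=\int_{-1/2}^{1/2}\ell_j(it)\nu(t)\dd t,\qquad g_0(y)=y+\sum_{j=1}^q\frac{c_j}{y-y_j}.
\end{equation}
The function $w\mapsto\frac{\omega(y)-\omega(w)}{\omega(y)(y-w)}$ is a polynomial of degree $q-1$, with value $1/(y-y_j)$ at $y_j$. Hence it equals $\sum_j\ell_j(w)/(y-y_j)$. Integrating at $w=it$ against $\nu$, we get
\begin{equation}\label{eq:remainder}
\frac1{\theta(y)}-g_0(y)=\frac1{\omega(y)}\int_{-1/2}^{1/2}\frac{\omega(it)\,\nu(t)}{y-it}\dd t=O(y^{-q-1}).
\end{equation}
In other words, $\omega g_0$ is the polynomial part of $\omega/\theta$ at infinity. By Lemma \ref{lem:dict}, the method associated with $g_0$ has order $q+2=k+1$ for any choice of the nodes. It remains to choose them so as to obtain stability.

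\subsection{The half-axis: proof of point (1)}\label{sec:half}
We take
\begin{equation}\label{eq:nodes}
y_j=-j^2\quad(1\leq j\leq q),\qquad g=g_0 .
\end{equation}

\begin{lemma}\label{lem:cj}
For the nodes \eqref{eq:nodes}, the numbers $c_j$ are real and $0<(-1)^{j-1}c_j\leq\frac16$.
\end{lemma}

\begin{proof}
We have $\ell_j(w)=\ell_j(0)\prod_{l\neq j}(1+w/l^2)$, with
\[
\ell_j(0)=\prod_{l\neq j}\frac{l^2}{(l-j)(l+j)}=(-1)^{j-1}\frac{2\,(q!)^2}{(q-j)!\,(q+j)!},\qquad |\ell_j(0)|\leq2 .
\]
Since $\nu$ is even, only the real part of $\ell_j(it)$ contributes to $c_j$. Denote by $e_r$ the elementary symmetric functions of the numbers $1/l^2$, $l\neq j$. Then
\[
\Re\prod_{l\neq j}(1+it/l^2)=1-e_2t^2+e_4t^4-\cdots .
\]
We have $(r+1)e_{r+1}\leq e_1e_r$ and $e_1\leq\pi^2/6$. Hence, for $|t|\leq\frac12$, each term of this alternating sum is at most $\pi^4/288<1$ times the previous one in absolute value. The sum therefore lies in $(0,1]$. We conclude using $\int\nu=\frac1{12}$.
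\end{proof}

We claim that $g$ is negative at all the points $-j^2\pm\frac12$, $1\leq j\leq q$. Let $y$ be such a point. For $l\neq j$ and $r=|l-j|$, we have $|l^2-j^2|\geq r(r+2)\geq3$, so that $|y+l^2|\geq\frac56r(r+2)$. Moreover, $\sum_{r\geq1}\frac1{r(r+2)}=\frac34$. If $j\geq2$, each value of $r$ occurs at most twice, and Lemma \ref{lem:cj} gives
\[
|g(y)-y|\leq\frac16\Big(2+2\cdot\frac65\cdot\frac34\Big)<1<-y .
\]
If $j=1$, each value of $r$ occurs at most once, and
\[
|g(y)-y|\leq\frac16\Big(2+\frac65\cdot\frac34\Big)=\frac{29}{60}<\frac12\leq-y .
\]
This proves the claim.

Now let $\mu\geq0$. In the interval $(-j^2-\frac12,-j^2+\frac12)$, the real function $g$ has a single pole, which is simple with nonzero residue. Thus $g$ tends to $+\infty$ on one side of this pole. Since $g<0$ at both endpoints, it takes the value $\mu$ in this interval. It also takes the value $\mu$ in $(-\frac12,+\infty)$, because $g(-\frac12)<0$ and $g(y)\to+\infty$ as $y\to+\infty$. We have found $q+1=k$ distinct real roots of $P-\mu\omega$. Since the nodes are real as well, Lemma \ref{lem:dict} proves point (1). \qed

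\begin{remark}
For an $A$-stable method with real nodes, all the residues $c_j$ are nonpositive, whereas order $3$ requires $\sum_jc_j=\frac1{12}$. In the argument above, the signs of the residues are irrelevant, because the poles lie in a region where $g$ is otherwise negative. This is where we use that $\mu$ only ranges over a half-line.
\end{remark}

\subsection{Sectors: proof of point (2)}
Fix $\varepsilon>0$ with $\varepsilon<\pi-\varphi$ and $q\varepsilon\leq\pi/3$. Set
\[
\eta_j=-j^2e^{-i\varepsilon},\qquad Q(\eta)=\prod_{j=1}^q(1-\eta/\eta_j).
\]
The points $\eta_j$ lie in the open upper half-plane, outside $\Sigma_\varphi$. For real $\eta\geq-\frac12$, each factor $1+\eta e^{i\varepsilon}/j^2$ of $Q(\eta)$ has its argument in $[-\varepsilon,\varepsilon]$. Therefore
\begin{equation}\label{eq:argQ}
\Re\frac1{Q(\eta)}\geq\frac1{2|Q(\eta)|}\qquad(\eta\geq-\tfrac12).
\end{equation}
For a large number $B\geq1$, we take the nodes $y_j=B\eta_j$, so that $\omega(y)=\omega(0)Q(y/B)$, and we set
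\[
g(y)=g_0(y)-\frac i{Q(y/B)}.
\]
The polynomial $P=\omega g$ is monic of degree $k$, and $g-1/\theta=O(y^{-q})$ by \eqref{eq:remainder}. Hence the method has order $q+1=k$. The numbers $c_j$ are bounded uniformly in $B$, because $\ell_j(it)$ is a fixed polynomial evaluated at $it/B$.

We first show that, for $B$ large enough,
\begin{equation}\label{eq:dissip}
\Im g(y)<0\qquad\text{for all real }y\geq-B/2 .
\end{equation}
If $|y|\geq1$, then $\theta(y)$ is real and \eqref{eq:remainder} gives
\[
|\Im g_0(y)|\leq\frac{\max_{|t|\leq1/2}|Q(it/B)|}{12\,|Q(y/B)|}<\frac1{2|Q(y/B)|}.
\]
We conclude with \eqref{eq:argQ}. If $|y|\leq1$, then $\Im g_0(y)=O(1/B)$ and $Q(y/B)=1+O(1/B)$. This proves \eqref{eq:dissip}.

Choose disjoint closed discs $D_j$ centered at the points $\eta_j$, contained in the open upper half-plane and disjoint from $\Sigma_\varphi$. There exists $C_0$, independent of $B$, such that
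\begin{equation}\label{eq:near}
|g(y)-y|\leq C_0\qquad\text{outside the interiors of the discs }BD_j .
\end{equation}
Let $\mu\in\Sigma_\varphi$. For $B$ large, independently of $\mu$, we have $|y-\mu|>C_0$ on the discs $BD_j$. By Rouch\'e's theorem, $P-\mu\omega=\omega(g-\mu)$ has as many roots in $BD_j$ as $\omega(y)(y-\mu)$, that is, exactly one, and it has none on the boundary.

The remaining root $y_*(\mu)$ is thus simple and lies outside the discs. It depends continuously on $\mu$, and $|y_*-\mu|\leq C_0$ by \eqref{eq:near}. Suppose that $y_*$ is real. As $\Im g(y_*)=\Im\mu\geq0$, \eqref{eq:dissip} gives $y_*<-B/2$. The distance from $y_*$ to $\Sigma_\varphi$ is then at least $\frac B2\sin\varphi$, which exceeds $C_0$ for $B$ large. This is a contradiction. Since $\Sigma_\varphi$ is connected, $\Im y_*$ has a constant sign. At $\mu=Be^{i\varphi}$, we have $\Im y_*\geq B\sin\varphi-C_0>0$. All the roots are therefore simple and in the upper half-plane, and Lemma \ref{lem:dict} proves point (2). \qed

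\subsection{The whole axis: proof of point (3)}
Consider a weakly $i\R$-stable method of order at least $3$, and write $g=\sigma/(i\rho)$ as a rational function of $y$. The order condition and Lemma \ref{lem:nu} give
\[
g(y)=y+\frac1{12y}+O(y^{-2})\qquad(y\to\infty).
\]
The half-plane $\{\Im y<0\}$ corresponds to $\{|\zeta|>1\}\cup\{\infty\}$. By stability and the open mapping theorem, $g$ omits $\R\cup\{\infty\}$ there. Hence it maps this half-plane into itself. Since $g(y)/y\to1$, Julia's lemma gives $\Im(g(y)-y)\leq0$ for $\Im y<0$. This contradicts the expansion above at $y=-ir$ for large $r>0$. \qed

\section{Convergence of the linearly implicit methods for NLS and NLH}\label{sec:conv}

\subsection{Stability of the linear recursion}

\begin{lemma}\label{lem:linear}
Assume that the method is $S$-stable and that the spectrum of $L$ is contained in $S$. There exists a constant $C$, depending only on the method and on $S$, with the following properties for all $h>0$. The operator $\alpha_k-h\beta_kL$ is invertible and $\|(\alpha_k-h\beta_kL)^{-1}r\|_h\leq C\|r\|$ for all $r\in X$. If the elements $e_n\in D(L)$ satisfy
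\[
\sum_{l=0}^k(\alpha_l-h\beta_lL)e_{n-k+l}=r_n\qquad(p\leq n\leq m),
\]
then
\[
\|e_m\|_h\leq C\Big(\max_{0\leq n<p}\|e_n\|_h+\sum_{n=p}^m\|r_n\|\Big).
\]
\end{lemma}

\begin{proof}
Since $\beta_k\neq0$ and $\alpha_k-z\beta_k\neq0$ on the closed set $S$, the function $(1+|z|)/|\alpha_k-z\beta_k|$ is bounded on $S$. The spectral theorem gives the first estimate.

Let $\mathcal C(z)$ be the companion matrix of the monic polynomial $(\rho-z\sigma)/(\alpha_k-z\beta_k)$. It is continuous on the compact set $S\cup\{\infty\}$, and its eigenvalues are simple and of modulus at most $1$. Near each point of this set, $\mathcal C(z)$ is thus diagonalized by a matrix that depends continuously on $z$. By compactness, the powers $\mathcal C(z)^n$ are bounded uniformly in $n$ and $z$. By the spectral theorem, the entries of $\mathcal C(hL)^n$ are uniformly bounded operators that commute with $L$. The vector $E_n=(e_{n-k+1},\dots,e_n)^t$ satisfies
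\[
E_n=\mathcal C(hL)E_{n-1}+\big(0,\dots,0,(\alpha_k-h\beta_kL)^{-1}r_n\big)^t,
\]
and the second estimate follows by iteration.
\end{proof}

\subsection{Hypotheses and main result}

\begin{hypo}\label{hyp:u}
The exact solution satisfies $u\in C^{p+1}([0,T];X)\cap C([0,T];D(L))$. If \eqref{eq:frozen} is used, the map $t\mapsto N(u(t))$ is of class $C^p$ with values in the space of bounded operators from $Y$ to $X$. If \eqref{eq:imex} is used, the map $t\mapsto N(u(t))u(t)$ is of class $C^p$ with values in $X$.
\end{hypo}

\begin{theorem}\label{th:conv}
Let $p\geq3$, and assume that the spectrum of $L$ is contained in $S_\varphi$ for some $\varphi\in[0,\pi)$. Take the method of order $p$ given by Theorem \ref{th:stab}, which has $p-1$ steps if $\varphi=0$ and $p$ steps otherwise. Assume that Hypotheses \ref{hyp:N} and \ref{hyp:u} hold.

There exist positive constants $C$, $c_0$ and $h_0$ with the following property. Let $h\in(0,h_0)$, and let $u_0,\dots,u_{p-1}\in D(L)$ satisfy
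\[
\varepsilon_0:=\max_{0\leq n<p}\|u(t_n)-u_n\|_h\leq c_0h .
\]
Then the scheme \eqref{eq:scheme}, with \eqref{eq:frozen} or \eqref{eq:imex}, defines a unique $u_n\in D(L)$ for all $n$ such that $t_n\leq T$, and
\begin{equation}\label{eq:error}
\max_{t_n\leq T}\|u(t_n)-u_n\|_h\leq C(\varepsilon_0+h^p).
\end{equation}
The constants depend on the method, on $T$, on the bounds in the two hypotheses and on the embedding constants of $Y$. They do not otherwise depend on $L$.
\end{theorem}

In particular, there is no CFL condition. The theorem gives order $p$ in $H^s$ in Example \ref{ex:sobolev}, and order $p$ in $L^2(\Omega)$ in Example \ref{ex:domain}. The solution is not required to belong to the domain of $L^2$, so that boundary conditions and corners cause no order reduction as long as it is smooth in time. With $\varphi=\pi/2$, a single method covers NLS, NLH and all the operators $ie^{-i\tau}\Delta$ in between.

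\subsection{Proof of Theorem \ref{th:conv}}
We set $e_n=u(t_n)-u_n$ and $R=1+\max_{[0,T]}\|u(t)\|_Y$, and we assume $h\leq1$. The letter $C$ denotes constants with the dependence stated in the theorem. The order conditions and Taylor's formula show that the consistency error
\[
d_n=\sum_{l=0}^k\big(\alpha_lu(t_{n-k+l})-h\beta_lu'(t_{n-k+l})\big)
\]
satisfies $\|d_n\|\leq Ch^{p+1}$.

\smallskip
\noindent{\bf First part: the estimate under an a priori bound.}
Let $m\geq p$ with $t_m\leq T$. Assume that $u_n$ is defined and that $\|u_n\|_Y\leq R$ for all $n<m$. In the case \eqref{eq:frozen}, the operators $\gamma_n$, $p\leq n\leq m$, have norm at most $2^pC_R$ on $X$. By Lemma \ref{lem:linear} and a Neumann series, $\alpha_k-h\beta_k(L+\gamma_m)$ is invertible if $h_0$ is small enough, independently of $m$. So $u_m\in D(L)$ is well defined. In the case \eqref{eq:imex}, this is immediate.

Set $G_n=N(u(t_n))u(t_n)-F_n$. Subtracting \eqref{eq:scheme} from the relation satisfied by the exact solution, we get for $p\leq n\leq m$
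\begin{equation}\label{eq:erreq}
\sum_{l=0}^k(\alpha_l-h\beta_lL)e_{n-k+l}=h\sum_{l=0}^k\beta_lG_{n-k+l}+d_n .
\end{equation}
By Hypothesis \ref{hyp:N}, the map $v\mapsto N(v)v$ is Lipschitz continuous for the norm of $X$ on the ball of radius $R$ of $Y$. Hence $\|G_n\|\leq C\|e_n\|$ for $n<p$. For $p\leq n\leq m$, in the case \eqref{eq:frozen}, we write
\[
G_n=\Big(N(u(t_n))-\big(\mathcal EN(u(t_\cdot))\big)_n\Big)u(t_n)
+\Big(\mathcal E\big(N(u(t_\cdot))-N(u_\cdot)\big)\Big)_nu(t_n)+\gamma_ne_n .
\]
The first term involves a backward difference of order $p$, so it is $O(h^p)$ by Hypothesis \ref{hyp:u}. The other two are bounded using Hypothesis \ref{hyp:N}. This gives
\[
\|G_n\|\leq C\Big(h^p+\sum_{l=0}^p\|e_{n-l}\|\Big).
\]
In the case \eqref{eq:imex}, the same bound follows from Hypothesis \ref{hyp:u} and the Lipschitz continuity of $v\mapsto N(v)v$. Applying Lemma \ref{lem:linear} to \eqref{eq:erreq}, we obtain
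\[
\|e_n\|_h\leq C(\varepsilon_0+h^p)+Ch\sum_{j=0}^n\|e_j\|_h\qquad(0\leq n\leq m).
\]
For $h_0$ small, the term $j=n$ is absorbed in the left-hand side. The discrete Gronwall lemma then yields
\begin{equation}\label{eq:apriori}
\|e_m\|_h\leq C_1(\varepsilon_0+h^p),
\end{equation}
where $C_1\geq1$ does not depend on $m$ or $h$.

\smallskip
\noindent{\bf Second part: the induction.}
We recover the bound in $Y$ from the error estimate, as in \cite{LS}. By \eqref{eq:embed}, we have $\|v\|_Y\leq C_Yh^{-1}\|v\|_h$. Choose $c_0$ and $h_0$ such that $C_YC_1(c_0+h_0^{p-1})\leq1$. Then $\|e_n\|_Y\leq1$ for $n<p$, so that the assumption of the first part holds for $m=p$. If it holds for some $m$, then \eqref{eq:apriori} gives $\|e_m\|_Y\leq1$, hence $\|u_m\|_Y\leq R$, and it holds for $m+1$. This proves \eqref{eq:error}. \qed

\section{The accuracy barrier on a half-axis}\label{sec:barrier}

Theorem \ref{th:stab} shows that stability on a half-axis does not limit the order. It still limits the accuracy. For a multistep method, set
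\[
f(\theta)=\frac{i\rho(e^{-i\theta})}{\sigma(e^{-i\theta})},\qquad
\mathcal D(a)=\sup_{0<\theta\leq a}|f(\theta)-\theta|\in[0,+\infty].
\]
The sequence $e^{-in\theta}$ solves the scheme for $u'=-i(\lambda/h)u$ when $\lambda=f(\theta)$, whereas the exact dispersion relation is $\lambda=\theta$. Thus $\mathcal D(a)$ is the dispersion error on the frequencies in $(0,a/h]$. For the Crank--Nicolson scheme, $\mathcal D(a)\sim a^3/12$ as $a\to0$.

\begin{theorem}\label{th:barrier}
There exists an absolute constant $K$ such that the following holds for all $a\in(0,1]$.
\begin{enumerate}
\item The method \eqref{eq:nodes} with $q\geq a^{-1/2}$ satisfies $\mathcal D(a)\leq\exp\big(-\frac1{2\sqrt a}\big)$.
\item Every weakly $S_0$-stable method, with any number of steps, satisfies $\mathcal D(a)\geq\exp\big(-\frac K{\sqrt a}\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Let $0<\theta\leq a$ and $y=\frac12\cot(\theta/2)$, so that $y\geq0.9/\theta$ and $f(\theta)=1/g(y)$. For $|t|\leq\frac12$, we have
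\[
\frac{|\omega(it)|}{\omega(0)}\leq\exp\Big(\frac18\sum_{j\geq1}j^{-4}\Big)\leq\frac65 .
\]
Let $r$ be the integer part of $\sqrt{0.9/a}$. Then $r\leq q$, and $j^2\leq y$ for $j\leq r$. Hence $\omega(0)/\omega(y)=\prod_jj^2/(y+j^2)\leq2^{-r}$. By \eqref{eq:remainder}, we obtain $|1/\theta-g(y)|\leq2^{-r}\theta/9$, and in particular $g(y)\geq8/(9\theta)$. Therefore
\[
|f(\theta)-\theta|\leq\frac{\theta^3}8\,2^{-r}\leq2^{-\sqrt{0.9/a}}\leq\exp\Big(-\frac1{2\sqrt a}\Big).\qedhere
\]
\end{proof}

For the lower bound, we show that $\sqrt f$ is a periodic function with positive imaginary part. Its spectral measure must then charge the positive axis, unlike that of $\sqrt\theta$, and Chebyshev polynomials detect this difference.

\begin{proof}[Proof of (2)]
In this proof, $C$ denotes absolute constants. Assume that $\mathcal D(a)<\exp(-K/\sqrt a)$, where $K$ is large and will be fixed at the end. Since $\log(1/a)\leq2/\sqrt a$, we have
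\begin{equation}\label{eq:small}
\mathcal D(a)/a\leq\exp\big(-(K-2)/\sqrt a\big)<\tfrac12 .
\end{equation}
In particular, $f$ is not constant.

\smallskip
\noindent{\bf Step 1: the square root of $f$.}
By stability, the rational function $i\rho/\sigma$ omits $[0,+\infty)$ on $\{|\zeta|>1\}$. By the open mapping theorem, it omits $[0,+\infty]$ on $\{|\zeta|>1\}\cup\{\infty\}$. Let $\sqrt{\,\cdot\,}$ be the square root on $\C\setminus[0,+\infty)$ with positive imaginary part. Then $G=\sqrt f$ is holomorphic in $\{\Im\theta>0\}$, has positive imaginary part, is $2\pi$-periodic, and is bounded as $\Im\theta\to+\infty$. By Nevanlinna's representation theorem \cite[Chapter II]{Donoghue},
\begin{equation}\label{eq:nev}
G(\theta)=\beta+\frac1\pi\int_\R\Big(\frac1{t-\theta}-\frac t{1+t^2}\Big)\dd\mm(t),
\end{equation}
where $\beta\in\R$ and $\mm$ is the weak limit of $\Im G(t+i\eta)\dd t$ as $\eta\to0^+$. The measure $\mm$ is thus positive and $2\pi$-periodic. The function $\sqrt\theta$ has a representation of the same form, with the measure $\sqrt{|t|}\,\mathbf 1_{t<0}\dd t$.

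\smallskip
\noindent{\bf Step 2: $G$ is close to $\sqrt\theta$ on the circle $\Gamma=\{|\theta-ia|=a/2\}$.}
Set $b=\sqrt a$ and
\[
\Phi(\theta)=\frac{a\,(f(\theta)-\theta)}{(G(\theta)+ib)^2(\sqrt\theta+ib)^2}.
\]
If $\Im w\geq0$, then $|w+ib|\geq\max(|w|,b)$. Hence $|\Phi|\leq2$ in the upper half-plane, and $\limsup|\Phi|\leq\mathcal D(a)/a$ at the points of $(0,a)$. By scaling, the harmonic measure of $(0,a)$ is bounded from below on $\Gamma$ by an absolute constant $\kappa>0$. The two-constant theorem \cite[Section 4.3]{Ransford} and \eqref{eq:small} give
\[
|\Phi|\leq\delta:=2\exp\big(-\kappa(K-2)/\sqrt a\big)\qquad\text{on }\Gamma .
\]
On $\Gamma$, we have $|\sqrt\theta|\leq2b$ and $|G+\sqrt\theta|\geq\Im\sqrt\theta\geq b/3$. It follows that $|G+ib|\leq C|G+\sqrt\theta|$. Since $f-\theta=(G-\sqrt\theta)(G+\sqrt\theta)$, we infer
\[
|G-\sqrt\theta|\leq C\delta\,|G+\sqrt\theta|\leq C\delta\,(|G-\sqrt\theta|+4b).
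\]
For $K$ large, this gives
\begin{equation}\label{eq:close}
|G-\sqrt\theta|\leq C\delta\qquad\text{on }\Gamma .
\end{equation}

\smallskip
\noindent{\bf Step 3: test functions.}
Let $T_m$ be the Chebyshev polynomial of degree $m\geq1$, and set
\[
x(t)=1+\frac{2at}{t^2+a^2},\qquad \psi_m(t)=\big(T_m(x(t))-1\big)^2,\qquad
J_m=\int_{-\infty}^0\psi_m(t)\sqrt{|t|}\dd t .
\]
The rational function $\psi_m$ is nonnegative on $\R$ and is $O(t^{-2})$ at infinity. Its only poles are $\pm ia$. Let $\Psi$ be its principal part at $ia$. For real $t$, we have $\psi_m(t)=2\Re\Psi(t)$ and $\oint_\Gamma\frac{\psi_m(\theta)}{t-\theta}\dd\theta=2\pi i\Psi(t)$. Moreover, $\oint_\Gamma\psi_m\dd\theta=\int_\R\psi_m\dd t$ is real. Hence \eqref{eq:nev} and its analogue for $\sqrt\theta$ give
\[
\int_\R\psi_m\dd\mm-J_m=\Im\oint_\Gamma\psi_m(\theta)\big(G(\theta)-\sqrt\theta\big)\dd\theta .
\]
On $\Gamma$, we have $|x|\leq5$, so that $|T_m(x)|\leq11^m$ and $|\psi_m|\leq144^m$. With \eqref{eq:close}, we obtain
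\begin{equation}\label{eq:moments}
\Big|\int_\R\psi_m\dd\mm-J_m\Big|\leq C\,144^m\delta .
\end{equation}

Let $n=\lceil a^{-1/2}\rceil$, so that $1\leq n^2a\leq4$, and let $M\geq1$ be an integer. We need three elementary estimates.

(i) For $t<0$, we have $x(t)\in[0,1]$ and $0\leq1-T_m(x)\leq\min(2,m^2(1-x))$. Thus $\psi_m(t)\leq4\min(1,m^2a/|t|)^2$. This gives $J_m\leq11(m^2a)^{3/2}$, and in particular $J_{Mn}\leq88M^3$.

(ii) For $t\in[-32,-16]$, we have $a/32\leq1-x(t)\leq a/8$. Writing $x(t)=\cos\tau$ with $\tau\in[0,\pi]$, we get $a/16\leq\tau^2\leq\pi^2a/16$, hence $\frac14\leq n\tau\leq\frac\pi2$. Therefore $J_n\geq c_*$ for an absolute constant $c_*\in(0,1)$.

(iii) For $t\geq0$, we have $x(t)\geq1$. Recall that $T_m(x)-1\geq m^2(x-1)$ for $x\geq1$, and that $T_{Mn}=T_M\circ T_n$. Hence $\psi_{Mn}\geq M^4\psi_n$ on $[0,+\infty)$. On $[1,1+2\pi)$, we have $x(t)-1\geq a/8$, so that $\psi_n\geq1/64$.

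\smallskip
\noindent{\bf Step 4: conclusion.}
We have $Mn\leq2M/\sqrt a$. For fixed $M$, we can thus choose $K$, independently of $a$, such that the right-hand side of \eqref{eq:moments} is at most $c_*/2$ for all $m\leq Mn$. By (iii), \eqref{eq:moments} and (i),
\[
\int_{[0,+\infty)}\psi_n\dd\mm\leq M^{-4}\int_\R\psi_{Mn}\dd\mm\leq\frac{89}M .
\]
By (iii) again, $\mm([1,1+2\pi))\leq C/M$. Since $\mm$ is periodic, every half-open interval of length $2\pi$ has the same mass. The bound $\psi_n(t)\leq4\min(1,4/|t|)^2$ from (i) then gives $\int_{(-\infty,0)}\psi_n\dd\mm\leq C/M$. Altogether,
\[
\frac{c_*}2\leq J_n-\frac{c_*}2\leq\int_\R\psi_n\dd\mm\leq\frac CM .
\]
We first fix $M>2C/c_*$, then $K$ accordingly, and we reach a contradiction.
\end{proof}

\section{Remark on the conservation of mass for NLS}\label{sec:mass}

The methods of Section \ref{sec:half} can be written as the implicit midpoint rule with $q$ additional variables. This form reveals a quadratic invariant, as for symmetric multistep methods with real coefficients \cite{ES}. For a sequence $(x_n)$, we write $x_{n+1/2}=(x_n+x_{n+1})/2$.

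\begin{proposition}
Assume that $L$ and the operators $N(v)$ are skew-adjoint on $X$. Let $(u_n)$ solve \eqref{eq:scheme}--\eqref{eq:frozen} for the method \eqref{eq:nodes}, and set $K_n=ih(Lu_n+F_n)$. There exist sequences $(v_n)$, $(z_{j,n})$ and $(w_{j,n})$, $1\leq j\leq q$, such that for $n\geq1$
\begin{gather}
v_{n+1}-v_n=-iK_n,\qquad z_{j,n+1}-z_{j,n}=-iw_{j,n},\qquad K_n=j^2w_{j,n}+z_{j,n+1/2},\label{eq:aux}\\
u_n=v_{n+1/2}+\sum_{j=1}^qc_jw_{j,n}.\label{eq:output}
\end{gather}
The quantity $\|v_n\|^2-\sum_{j=1}^qc_j\|z_{j,n}\|^2$ does not depend on $n$.
\end{proposition}

\begin{proof}
Given $v_1$ and the $z_{j,1}$, the relations \eqref{eq:aux} determine the three sequences. Let $\tilde u_n$ be the right-hand side of \eqref{eq:output}, and let $E$ be the shift of sequences. From \eqref{eq:aux}, we get
\[
(E-1)v_{\cdot+1/2}=\tfrac1{2i}(E+1)K,\qquad \big(j^2(E-1)+\tfrac1{2i}(E+1)\big)w_j=(E-1)K .
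\]
With \eqref{eq:rhosigma} and \eqref{eq:g0}, this gives $\rho(E)\tilde u=-i\sigma(E)K$. The sequence $u$ satisfies the same relation for $n\geq p-k=1$. Hence $u-\tilde u$ is a combination, with coefficients in $X$, of the sequences $1$ and $\zeta_j^n$, where $y(\zeta_j)=-j^2$. Changing $v_1$ adds an arbitrary constant to $\tilde u$. Changing $z_{j,1}$ adds an arbitrary multiple of $\zeta_j^n$, since $c_j\neq0$ and $\zeta_j\neq-1$. We can therefore choose these values so that $\tilde u=u$.

With an inner product linear in its first argument, \eqref{eq:aux} gives
\[
\|v_{n+1}\|^2-\|v_n\|^2=2\Im\langle K_n,v_{n+1/2}\rangle,\qquad
\|z_{j,n+1}\|^2-\|z_{j,n}\|^2=-2\Im\langle K_n,w_{j,n}\rangle .
\]
By \eqref{eq:output}, the increment of the quantity in the statement is $2\Im\langle K_n,u_n\rangle$. The extrapolation has real coefficients, so that $F_n$ is the image of $u_n$ by a skew-adjoint operator. Hence this increment vanishes.
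\end{proof}

The proof shows that $v_n-u_n$ and $z_{j,n}$ are fixed linear combinations of the vectors $u_{n+l}-u_n$ and $K_{n+l}$, $0\leq l<k$. These are $O(h)$ in the setting of Theorem \ref{th:conv}, so that the invariant is a discrete analogue of the mass $\|u_n\|^2$. It is not positive definite, and it provides no a priori bound.

\section{Conclusion and future works}\label{sec:conclusion}

For Schr\"odinger equations, one linear system of the size of the unknown per time step is enough to reach any order without CFL condition. Among closed cones of the left half-plane, the second Dahlquist barrier holds exactly for those that contain both imaginary half-axes. On a single half-axis, it is replaced by the root-exponential bound of Theorem \ref{th:barrier}, which the methods \eqref{eq:nodes} attain up to the constant in the exponent.

This paper is theoretical, and we make no claim about computing times. The nodes \eqref{eq:nodes} were chosen to give one proof for all orders. By \eqref{eq:remainder}, the resulting error constant is comparable to $(q!)^2/12$, and it would be useful to optimize the nodes for each order before a numerical comparison with multistage methods. Variable time steps and the long-time behaviour of the parasitic components in the nonlinear case remain to be studied.

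\section{Appendix}

\subsection{Proof of Lemma \ref{lem:nu}}\label{sec:appnu}
Write $y=is$. Then $\theta(y)=-i\Lambda(s)$, where
\[
\Lambda(s)=\int_{-1/2}^{1/2}\frac{\dd t}{s-t}=\log\frac{s+1/2}{s-1/2}
\]
is holomorphic and does not vanish outside $[-\frac12,\frac12]$. The function $1/\Lambda(s)-s$ is bounded there, and it equals $-\frac1{12s}+O(s^{-3})$ at infinity. For $|t|<\frac12$, we have $\Lambda(t\pm i0)=\log\frac{1+2t}{1-2t}\mp i\pi$. Hence the jump of $1/\Lambda$ across the segment is $2\pi i\nu(t)$, with
\[
\nu(t)=\Big(\pi^2+\log^2\frac{1+2t}{1-2t}\Big)^{-1}.
\]
Cauchy's formula gives $1/\Lambda(s)=s-\int_{-1/2}^{1/2}\nu(t)(s-t)^{-1}\dd t$, and the expansion at infinity gives $\int\nu=\frac1{12}$. We conclude by multiplying by $i$. \qed

\subsection{The methods of orders 3 and 4}
The methods \eqref{eq:nodes} are obtained from the expansion
\[
\frac1{\theta(y)}=y+\frac1{12y}-\frac1{180y^3}+\cdots
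\]
by taking for $P$ the polynomial part of $\omega/\theta$. Their coefficients have rational real and imaginary parts.

\begin{example}[Two steps, order 3]
For $q=1$, we have $g(y)=y+\frac1{12(y+1)}$, and \eqref{eq:rhosigma} multiplied by $2i$ is the formula \eqref{eq:order3}. Its stability can be checked by hand. For $u'=-i(\lambda/h)u$, the sequence $e^{-in\theta}$ is a solution if and only if
\[
(1-\lambda)\sin\theta-\Big(2+\frac\lambda3\Big)\cos\theta=\frac{2\lambda}3-2 .
\]
This equation has two distinct real solutions modulo $2\pi$ if and only if $1+2\lambda+\frac23\lambda^2>0$. This holds for all $\lambda\geq0$, and fails for $\lambda=-1$.
\end{example}

\begin{example}[Three steps, order 4]
For $q=2$, we have $g(y)=y+\frac1{9(y+1)}-\frac1{36(y+4)}$. After multiplication by $12$,
\begin{align*}
\rho(\zeta)&=(45-30i)\zeta^3-(147-30i)\zeta^2+(147+30i)\zeta-(45+30i),\\
\sigma(\zeta)&=(23-10i)\zeta^3-(29+30i)\zeta^2-(29-30i)\zeta+(23+10i).
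\end{align*}
\end{example}

\end{document}
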